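\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\title[Asymmetry of complete bodies and the Jung constant]{The asymmetry of complete bodies and the Jung constant: a proof from the definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandenberg and Gonz\'alez Merino expressed the largest Minkowski asymmetry of a complete body in a normed space through the Jung constant of the space, and described the extremal bodies as completions of simplices. We prove their theorem using only the triangle inequality and Helly's theorem. We also show that the simplices in the equality case must be allowed to be degenerate.
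\end{abstract}

\maketitle

\section{Introduction}

A convex body $K$ in a Minkowski space $\M^n=(\R^n,\|\cdot\|)$ is \emph{complete} if adding any further point to it increases its diameter. Completeness is a weakening of constant width, and the two notions agree in Euclidean space (see \cite{Eg}). How far $K$ is from being centrally symmetric is measured by its \emph{Minkowski asymmetry} (see \cite{Gr}),
\[
s(K):=\inf\{\rho>0: -(K-c)\subset\rho(K-c)\text{ for some }c\in\R^n\}.
\]
Jin and Guo \cite{JG,JG2} found the largest asymmetry of a Euclidean body of constant width, and showed that it is attained exactly by the completions of regular simplices.

In a general space the answer involves the ratio $j(K):=R(K)/D(K)$ of circumradius and diameter. Its supremum over all bodies is the \emph{Jung constant} $j(\M^n)$. Jung \cite{Ju} computed it for Euclidean space, and Bohnenblust \cite{Bo} proved that always $j(\M^n)\le n/(n+1)$. Our purpose is a short proof of the following result of Brandenberg and Gonz\'alez Merino \cite[Theorem 1.1]{BG}.

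\begin{thm}\label{th:main}
Every complete body $K$ in a Minkowski space $\M^n$ satisfies
\[
s(K)\le\frac{j(\M^n)}{1-j(\M^n)}.
\]
Equality holds if and only if $K$ is a completion of an $n$-simplex $S$ with $j(S)=j(\M^n)$. Such bodies $K$ exist in every $\M^n$.
\end{thm}

Here an \emph{$n$-simplex} is the convex hull of $n+1$ points, and we call it \emph{degenerate} if these are affinely dependent. Theorem \ref{th:deg} below shows that this convention is forced.

The core of Theorem \ref{th:main} is the identity $s(K)=j(K)/(1-j(K))$ for complete $K$. In \cite{BG} it is reached through the inradius $r(K)$, in the course of a study of pseudo-complete sets. The argument combines the inequalities
\[
(s(K)+1)\,r(K)\le r(K)+R(K)\le\frac{s(K)+1}{s(K)}\,R(K)\le D(K)
\]
of Brandenberg and K\"onig \cite{BK2} with the theorem that $r(K)+R(K)=D(K)$ for complete $K$ (see \cite{Sa,MS}). The sequel \cite{BG2} extends the inequalities to non-symmetric gauges and takes the result on complete bodies from \cite{BG}.

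We observe instead that, for a complete body, the two inclusions which define $s(K)$ and $R(K)$ are equivalent at every single center $c$ (Lemma \ref{lem:key}). The two quantities are thus values of the same minimization problem. Neither the inradius nor the results just quoted are needed. Each half of the equivalence has a precursor. One is a pointwise form of the inclusion $(1+1/s(K))(K-c)\subset K-K$ at an optimal center $c$, which gives the last inequality above (cf.\ \cite[Theorem 4.1]{BK2} and \cite[Section 3]{BG2}). The other uses the triangle inequality in the familiar way that leads to $r(K)\ge D(K)-R(K)$. For the equality case we apply Helly's theorem, as is done in \cite{BG}.

\bigskip

We use the following notation. A \emph{body} is a compact convex set with more than one point, and $\B$ is the unit ball of $\M^n$. The convex, affine, and positive hulls are denoted by $\conv$, $\aff$, and $\pos$. For a non-empty compact set $A$ and a linear functional $f$ let $h(A,f):=\max_{x\in A}f(x)$,
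\[
D(A):=\max_{x,y\in A}\|x-y\|,\qquad R(A):=\min_{c\in\R^n}\max_{x\in A}\|x-c\|.
\]
Neither $D$ nor $R$ changes on passing to the convex hull. A \emph{completion} of $A$ is a complete body $K\supset A$ with $D(K)=D(A)$.

\bigskip

In \cite{BG} the simplex $S$ is declared to be $n$-dimensional. However, Helly's theorem does not provide affinely independent points, and applying it again inside their affine hull does not help, since the relevant centers may lie outside that hull. The recent paper \cite[Section 3]{BGR} quotes the result with lower-dimensional sets admitted. We show that if degenerate simplices are excluded, the ``only if'' part of Theorem \ref{th:main} becomes false.

\begin{thm}\label{th:deg}
For every sufficiently large $n$ there are a Minkowski space $\M^n$ and a complete polytope $K$ with $s(K)=j(\M^n)/(1-j(\M^n))$ such that every $n$-simplex $S\subset K$ with $R(S)=R(K)$ is degenerate.
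\end{thm}

The whole proof of Theorem \ref{th:main} is in Section \ref{s:proof}. Section \ref{s:deg} serves only to prove Theorem \ref{th:deg}.

\section{Completeness, asymmetry, and circumradius}\label{s:proof}

\begin{lem}\label{lem:key}
Let $K$ be complete, $c\in\R^n$, and $\rho>0$. Then
\[
-(K-c)\subset\rho(K-c)\quad\Longleftrightarrow\quad K\subset c+\frac{\rho}{\rho+1}D(K)\,\B .
\]
\end{lem}

\begin{proof}
We may assume $c=0$. The left side says that $-x/\rho\in K$ for all $x\in K$. The right side says that $(1+1/\rho)\|x\|\le D(K)$ for all $x\in K$.

The first statement implies the second, because $(1+1/\rho)\|x\|$ is the distance between $x$ and $-x/\rho$. Conversely, the second gives
\[
\|y+x/\rho\|\le(1+1/\rho)\max\{\|x\|,\|y\|\}\le D(K)\qquad\text{for all }x,y\in K.
\]
So adding $-x/\rho$ to $K$ does not increase the diameter, and completeness yields $-x/\rho\in K$.
\end{proof}

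Helly's theorem states that a family of compact convex sets in $\R^n$ has a common point if every subfamily of at most $n+1$ sets has one (see \cite{DGK}). We include the proof of its following standard consequence (cf.\ \cite{Bo} and \cite[Lemma 2.2]{BK}).

\begin{lem}\label{lem:helly}
Every non-empty compact set $A\subset\R^n$ contains points $x^0,\dots,x^n$ with $R(\{x^0,\dots,x^n\})=R(A)$. In particular, $j(\M^n)\le n/(n+1)<1$.
\end{lem}

\begin{proof}
Let $\rho\le R(A)$ be the maximum of the continuous function $R(\{x^0,\dots,x^n\})$ on $A^{n+1}$. Any $n+1$ of the balls $x+\rho\B$, $x\in A$, have a common point. Hence all of them do, which means $R(A)\le\rho$. For the second claim, note that the mean of $x^0,\dots,x^n$ is within distance $\frac{n}{n+1}D(A)$ of each $x^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $j:=j(\M^n)$. The map $\rho\mapsto\rho/(\rho+1)$ is an increasing bijection from $(0,\infty)$ onto $(0,1)$, and $0<j(K)\le j<1$. Minimizing $\rho$ on both sides of Lemma \ref{lem:key}, with $c$ free, therefore gives
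\[
s(K)=\frac{j(K)}{1-j(K)}\le\frac{j}{1-j},
\]
with equality exactly when $j(K)=j$.

If $K$ is a completion of a simplex $S$ with $j(S)=j$, then $R(K)\ge R(S)$ and $D(K)=D(S)$, so $j(K)=j$. Conversely, let $j(K)=j$. Lemma \ref{lem:helly} provides an $n$-simplex $S\subset K$ with $R(S)=R(K)$, and
\[
jD(K)=R(S)\le jD(S)\le jD(K).
\]
Thus $j(S)=j$ and $D(S)=D(K)$, so $K$ is a completion of $S$.

Finally, by Lemma \ref{lem:helly}, $j$ is the supremum of $R$ over the $n$-simplices of diameter $1$ containing $0$. By compactness it is attained by some $S$. By Zorn's lemma $S$ lies in a maximal set of diameter $1$. This set equals its closed convex hull, so it is a completion of $S$.
\end{proof}

\begin{rem}
The simplex in Theorem \ref{th:main} can be chosen non-degenerate if $n\le2$, if $\M^n$ is Euclidean, or if $j(\M^n)>(n-1)/n$.

To see this, let $L$ be a minimal set of vertices of $S$ with $R(L)=R(K)$. By completeness, $K$ contains the ball of radius $D(K)-R(K)>0$ around a circumcenter. So if $L$ is affinely independent, it extends to the vertex set of a non-degenerate $n$-simplex in $K$, which can replace $S$ in the proof above.

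For $n\le2$ the set $L$ is independent, since the middle one of three collinear points is redundant. In Euclidean space, centers may be projected orthogonally onto $\aff(L)$, so Lemma \ref{lem:helly} applies within $\aff(L)$ and gives $|L|\le\dim\aff(L)+1$. In the last case, a dependent $L$ would lie in a hyperplane, where Lemma \ref{lem:helly} gives $R(L)\le\frac{n-1}{n}D(L)<R(K)$.
\end{rem}

\section{Completeness and degenerate simplices}\label{s:deg}

The body in Theorem \ref{th:deg} will be an iterated pyramid over a $3$-polytope $P$ with four distinguished coplanar vertices. In $\R^4$ let $e:=(1,1,1,1)$ and
\[
\tau(y):=\tfrac16(5y_1+5y_2+2y_3+2y_4),\qquad\text{so that }\tau(e)=\tfrac73.
\]
The points
\[
p^1=\tfrac14(4,0,2,0),\quad p^2=\tfrac14(0,4,0,2),\quad p^3=\tfrac14(2,0,4,3),\quad p^4=\tfrac14(0,2,3,4)
\]
satisfy $\tau(p^i)=1$. They are affinely dependent, as $p^1-p^2=2(p^3-p^4)$. Put
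\[
Q:=\{y\in[0,\tfrac45]^4:\tau(y)=1\},\qquad P:=\conv(Q\cup\{p^1,p^2,p^3,p^4\}).
\]
Then $P\subset[0,1]^4$, and $p^i$ is the only point of $P$ with $y_i=1$.

Since $P$ spans $\R^4$, the linear functionals $v$ with $0\le v\le1$ on $P$ form a polytope $U$. It contains the coordinates $y_i$, and with $v$ it contains $\tau-v$. Let $V$ be the set of non-zero vertices of $U$. Every $v\in V$ has $h(P,v)=1$, since otherwise $(1\pm\varepsilon)v\in U$ for small $\varepsilon$. Moreover, $V$ generates the dual cone of $\pos(P)$, so $\pos(P)=\{y:v(y)\ge0\text{ for all }v\in V\}$.

\begin{lem}\label{lem:V}
Every $v\in V$ satisfies $v(e)\ge1$, with equality only if $v$ is one of the coordinates $y_1,\dots,y_4$.
\end{lem}

\begin{proof}
Choose $q\in P$ with $v(q)=1$. The point $q':=\frac34(e-q)$ lies in $[0,\frac34]^4$ and has $\tau(q')=1$, so $q'\in Q$. Hence $v(q')\ge0$, that is, $v(e)\ge1$.

Suppose $v(q')=0$. Near $q'$ the cone $\pos(Q)$ coincides with the non-negative orthant, and $v\ge0$ on this cone. Thus $v$ is a non-negative combination of the coordinates that vanish at $q'$. There is at most one of these, since at most one coordinate of $q$ equals $1$. As $v(e)=1$, the claim follows.
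\end{proof}

Now let $n=m+4$ with $m\ge2$, and write the points of $\R^n$ as $x=(y,t_1,\dots,t_m)$. We regard $\R^4$ as a subspace of $\R^n$, and functionals of $y$ as functionals of $x$. Define
\[
t_0:=-\tau-t_1-\dots-t_m,\qquad F:=\pm\big(V\cup\{t_0,\dots,t_m\}\big),\qquad\|x\|:=\max_{f\in F}f(x).
\]
We have $|v(x)|\le\|x\|$ for all $v\in U$, in particular for the coordinates $y_i$. So this is a norm, and it defines our space $\M^n$. With $u^1,\dots,u^m$ the last $m$ unit vectors, let
\begin{align*}
K&:=\conv(P\cup\{0,u^1,\dots,u^m\})\\
&\phantom{:}=\{x:\ v(x)\ge0\text{ for }v\in V,\quad t_1,\dots,t_m\ge0,\quad t_0(x)\ge-1\}.
\end{align*}
On $K$ the functional $t_0$ has range $[-1,0]$, while $t_1,\dots,t_m$ and all $v\in V$ have range $[0,1]$. Hence $D(K)=1$. A point outside $K$ violates one of the displayed inequalities, so its distance from a point of $K$ maximizing that functional exceeds $1$. Thus $K$ is complete.

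If $K\subset c+\rho\B$, then $\rho\ge1-y_i(c)$ for $1\le i\le4$, $\rho\ge1-t_k(c)$ for $1\le k\le m$, and $\rho\ge-t_0(c)$. Add these inequalities, weighting the first four with the coefficients of $\tau$. The terms involving $c$ cancel, and we obtain
\begin{equation}\label{eq:lower}
R(K)\ge1-\delta,\qquad\text{where }\delta:=\frac1{\frac73+m+1}<\frac15.
\end{equation}

\begin{lem}\label{lem:ext}
For all sufficiently large $m$, every body $A$ with $D(A)\le1$ and $R(A)\ge1-\delta$ satisfies $R(A)=1-\delta$, and each of $y_1,\dots,y_4$ maps $A$ onto an interval of length $1$.
\end{lem}

\begin{proof}
The hypotheses and conclusions are invariant under translating $A$ and under replacing $A$ by $-A$. The radius $R(A)$ is the least $\rho$ for which some $c$ satisfies $h(A,f)-f(c)\le\rho$ for all $f\in F$. By linear programming duality,
\begin{equation}\label{eq:dual}
R(A)=\max\Big\{\sum_{f\in F}\lambda_fh(A,f):\ \lambda\ge0,\ \sum_{f\in F}\lambda_f=1,\ \sum_{f\in F}\lambda_ff=0\Big\}.
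\end{equation}
Take an optimal vertex $\lambda$, with support $G\subset F$. Up to a factor, $\lambda$ is the only linear relation among the members of $G$. Otherwise there would be a non-zero relation $\mu$ on $G$ with coefficient sum $0$, and $\lambda\pm\varepsilon\mu$ would be feasible for small $\varepsilon$.

The objective in \eqref{eq:dual} does not change when $A$ is translated, and $0\in A$ implies $h(A,f)\le1$ for all $f\in F$. Moving a point of $A$ that maximizes a given $f\in G$ to the origin, we get $R(A)\le1-\lambda_f$. Thus $\lambda_f\le\delta<1/5$, and so $|G|\ge6$. By the uniqueness of the relation, $G$ contains no pair $\pm f$, and $G$ is not contained in $\pm V$, which spans a $4$-dimensional space.

Comparing the coefficients of $t_1,\dots,t_m$ in $\sum\lambda_ff=0$ now shows that $G$ contains either all of $t_0,\dots,t_m$ or all of their negatives, with equal weights. Replacing $A$ by $-A$ if necessary, we assume the former. The remaining members $g_1,\dots,g_l\in\pm V$ of $G$ are linearly independent, again by uniqueness, and the relation reads
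\begin{equation}\label{eq:rep}
\tau=\sum_{i=1}^la_ig_i\qquad\text{with }a_i>0.
\end{equation}
There are only finitely many representations \eqref{eq:rep} by independent members of $\pm V$, and they do not depend on $m$.

Translate $A$ so that $0\in A$ maximizes $t_0$, and put
\[
a:=\sum_ia_i,\qquad\varepsilon_i:=1-h(A,g_i)\ge0,\qquad\Delta:=\sum_ia_i\varepsilon_i.
\]
Then \eqref{eq:dual} gives $(a+m+1)R(A)\le a-\Delta+m$. Therefore
\begin{equation}\label{eq:Delta}
\frac{1+\Delta}{a+m+1}\le1-R(A)\le\delta,\qquad\text{and so}\qquad0\le\Delta\le\delta\,(a-\tfrac73).
\end{equation}

Suppose that some $g_i$, say $g_1$, belongs to $-V$. Let $x\in A$ maximize $g_1$. Then $g_1(x)=1-\varepsilon_1$, and $g_i(x)\ge-\varepsilon_i$ for all $i$ since $D(A)\le1$. Also $\tau+g_1\in U$, so $\tau(x)+g_1(x)\le\|x\|\le1$. Together with \eqref{eq:rep} this yields
\[
a_1-\Delta\le\tau(x)\le\varepsilon_1\le\Delta/a_1,
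\]
hence $\Delta\ge a_1^2/(1+a_1)$. But $\delta\to0$ as $m\to\infty$, so for large $m$ this contradicts \eqref{eq:Delta} for each of the finitely many representations.

Thus all $g_i$ belong to $V$, and Lemma \ref{lem:V} gives $\frac73=\sum_ia_ig_i(e)\ge a$. By \eqref{eq:Delta} we get $a=\frac73$, $\Delta=0$, and $R(A)=1-\delta$. Moreover, $g_i(e)=1$ for all $i$, so each $g_i$ is a coordinate, and by \eqref{eq:rep} all four coordinates occur. Since $0\in A$, $h(A,g_i)=1$, and $D(A)\le1$, each of them maps $A$ onto $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:deg}]
By \eqref{eq:lower} and Lemma \ref{lem:ext} we have $j(K)=j(\M^n)=1-\delta$. As $K$ is complete, the proof of Theorem \ref{th:main} gives $s(K)=j(\M^n)/(1-j(\M^n))$.

Let $S\subset K$ be an $n$-simplex with $R(S)=R(K)$. On $K$ we have $0\le y_i\le1$, with $y_i=1$ only at $p^i$. So Lemma \ref{lem:ext} forces $p^1,\dots,p^4\in S$. These points are extreme in $K$, hence they are vertices of $S$. As they are affinely dependent, $S$ is degenerate.
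\end{proof}

\end{document}
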